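\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ES}{\llbracket d\rrbracket}
\newcommand{\EN}{\llbracket N\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[A barrier proof for weighted games]{A barrier proof of the convergence of $N$-player weighted games with Wright--Fisher common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

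\begin{abstract}
Bayraktar, Cecchin, Cohen and Delarue showed that finite state mean field games with Wright--Fisher common noise arise as limits of $N$-player games in which the players carry randomly resampled weights. The purpose of this article is to give a short proof of their result. We compare the difference between the normalized value functions and the solution of the master equation with one explicit barrier, using the maximum principle for jump operators. The error is bounded by a power of the sum of the squared relative weights. This implies the original estimate and, unlike it, is uniform up to the boundary of the simplex. The same barrier yields the convergence of the weighted empirical measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BCCD21}, Bayraktar, Cecchin, Cohen and Delarue introduced a finite state mean field game driven by a Wright--Fisher common noise, and proved that its master equation has a classical solution without any monotonicity condition. In \cite{BCCD22}, they identified a game with $N$ players that converges to it. Each player has a position, whose jump rates she controls, and a weight. At a rate proportional to $N$, the total weights of the positions are redrawn from a multinomial law, and each player keeps her share of the weight of her position. An additional drift, of strength $\kappa$, pushes the weighted empirical measure away from the boundary of the simplex. The purpose of this work is to give a simpler proof of the convergence theorems of \cite{BCCD22}.

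The first result, Theorem \ref{thm:value}, says that the equilibrium cost per unit weight differs from the solution of the master equation by at most $Cq^{\chi}$, where $q$ is the sum of the squared relative weights. Thus $q=1/N$ when the weights are equal. This contains \cite[Theorem 2.4]{BCCD22}, whose bound has an additional factor that becomes large near the boundary of the simplex. The second result, Theorem \ref{thm:measure}, is the convergence of the weighted empirical measure to the mean field equilibrium. It contains \cite[Theorem 2.6]{BCCD22}.

Let us place the argument in the literature. Mean field games originate in the works of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}. The convergence of Nash equilibria has been studied by compactness methods, as in \cite{Fischer,Lacker}, and through the master equation. The second method is due to Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, and was adapted to finite state spaces in \cite{BC,CP}. It consists in showing that the solution of the master equation almost solves the Nash system, and then proving a stability estimate. We follow this scheme, as does \cite{BCCD22}, which contains the only earlier proof known to us for the weighted game. There, stability comes from a weighted quadratic estimate along the trajectories of an auxiliary game. That estimate requires exponential moments of the time integral of the inverse empirical measure, bounds on the moments of the weights and on their inverses, and concentration inequalities. None of these is needed below.

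We now describe the key steps. The error solves a linear system driven by Markov generators, in which player $m$ acts on the others with a coefficient proportional to her weight. It is therefore enough to exhibit a supersolution. We build one from an explicit Lyapunov function, which combines $q$ with negative powers of the masses of the positions. The function is computed over one jump only. The resampling step is handled by setting aside three of the $N$ draws, which makes the relevant factors independent. The remaining ingredient is a second order Taylor expansion whose remainder stays bounded at the boundary.

Several ideas are borrowed. The normalized Nash system, its size-biased resampling operator, and the principle that the inward drift compensates for the growth of the weights all come from \cite{BCCD22}. Our Lyapunov function is a pointwise expression of that principle. Maximum principles were used to bound the value functions of finite state games by Gomes, Mohr and Souza \cite{GMS}. The Taylor expansion is a variant of Voronovskaya's theorem for Bernstein polynomials (see \cite{DL}, and \cite{HN} for the simplex), and the integral formula we use for negative moments is classical \cite{CS}. No result of \cite{BCCD22} enters the proofs. We rely only on the existence of the solution of the master equation, which is needed to state the theorems, and on textbook facts.

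The paper is organized as follows. Section \ref{sec:model} presents the model and the two theorems. Section \ref{sec:max} contains the maximum principle and a bound on the equilibrium feedbacks. Section \ref{sec:aux} states the two auxiliary estimates, from which the theorems are deduced in Section \ref{sec:proofs}. The auxiliary estimates are proved in Sections \ref{sec:lyap} and \ref{sec:cons}. Section \ref{sec:future} mentions some remaining questions.

\subsection*{Notation}
We fix $d\ge2$ and write $\ES=\{1,\dots,d\}$ and $\EN=\{1,\dots,N\}$. The indices $i,j,k$ denote positions, and $l,m$ denote players. The canonical basis of $\R^d$ is $(e_i)_{i\in\ES}$. The simplex of probability vectors is $\cS$, and $p_{\min}=\min_ip_i$ for $p\in\cS$.

\smallskip\noindent\textbf{Derivatives on the simplex.}
For a function $h$ on $\cS$ and a vector $\zeta$ with $\sum_i\zeta_i=0$, we denote by $\fD h(p)\cdot\zeta$ and $\fD^2h(p)[\zeta,\zeta]$ the first and second derivatives of $h$ in the direction $\zeta$. The Kimura operator is
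\[
\cK h(p)=\frac12\sum_kp_k\,\fD^2h(p)[e_k-p,e_k-p].
\]
If $h$ is smooth on $\R^d$, this equals $\frac12\sum_{j,k}(p_j\one_{\{j=k\}}-p_jp_k)\partial^2_{jk}h(p)$.

\section{Setting and main results}\label{sec:model}

\subsection{The master equation}
Fix $T>0$, $\varepsilon\in(0,1)$, $\delta\in(0,1/(4\sqrt d))$ and $\kappa>0$. Let $\varphi$ be a non-increasing Lipschitz function on $[0,\infty)$, equal to $\kappa$ on $[0,\delta]$ and to $0$ beyond $2\delta$. The costs $f^i$ and $g^i$, $i\in\ES$, belong to the Wright--Fisher H\"older spaces $\mathcal C^{\gamma}_{\rm WF}(\cS)$ and $\mathcal C^{2+\gamma}_{\rm WF}(\cS)$ of \cite{EM}, for some $\gamma\in(0,1)$. The master equation is
\begin{equation}\label{eq:master}
\begin{split}
&\partial_tU^i-\frac12\sum_j(U^i-U^j)_+^2+f^i(p)+\sum_j\varphi(p_j)(U^j-U^i)\\
&\qquad+\fD U^i\cdot b(t,p)+\varepsilon\,\fD U^i\cdot(e_i-p)+\varepsilon\,\cK U^i=0,
\qquad U^i(T,\cdot)=g^i,
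\end{split}
\end{equation}
where
\[
b(t,p)=\sum_{k,j}p_k\bigl[\varphi(p_j)+(U^k-U^j)_+(t,p)\bigr](e_j-e_k).
\]
The mean field equilibrium is the $\cS$-valued solution of
\begin{equation}\label{eq:sde}
dP^i_t=b_i(t,P_t)\,dt+\sqrt{\varepsilon/2}\,\sum_{j\ne i}\sqrt{P^i_tP^j_t}\;d\bigl(W^{i,j}_t-W^{j,i}_t\bigr),
\end{equation}
where the $W^{i,j}$ are independent Brownian motions. (In \cite{BCCD22}, the viscosity is written $\varepsilon^2$ in the master equation, and $\varepsilon$ in \eqref{eq:sde} and in the finite game. These must be the same number, which we call $\varepsilon$.)

\begin{prop}[{\cite[Theorems 3.2 and 3.4]{BCCD21}}]\label{prop:U}
There are a universal exponent $\eta\in(0,1)$ and a threshold $\kappa_0$, depending on $\varepsilon$, $T$, $\|f\|_\infty$ and $\|g\|_\infty$, such that for $\kappa\ge\kappa_0$ equation \eqref{eq:master} has a unique solution $U$ in $[\mathcal C^{1+\gamma'/2,2+\gamma'}_{\rm WF}([0,T]\times\cS)]^d$, where $\gamma'=\min(\gamma,\eta)/2$.
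\end{prop}

We assume $\kappa\ge\kappa_0$ from now on, and we put $\alpha=\gamma'/2$. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $d$, $T$, $\delta$, $\kappa$, $\|f\|_\infty$, $\|g\|_\infty$ and the norm of $U$. We use the following two properties of $h=U^i(t,\cdot)$, which hold uniformly in $i$ and $t$. H\"older continuity refers to the Euclidean distance.
\begin{itemize}
\item[(R1)] $h$ and $\fD h$ are bounded and $\alpha$-H\"older continuous on $\cS$. Moreover, $\partial_tU^i$ is continuous on $[0,T]\times\cS$.
\item[(R2)] There are bounded $\alpha$-H\"older continuous functions $A_{jk}$ on $\cS$ such that
\[
\fD^2h(p)[\zeta,\zeta]=\sum_{j,k}A_{jk}(p)\frac{\zeta_j\zeta_k}{\sqrt{p_jp_k}}\qquad\text{when } p_{\min}>0\text{ and }\sum_j\zeta_j=0 .
\]
\end{itemize}
Both are read off from the definition of the space; see \cite[Chapter 5]{EM} or \cite[Section 2.1]{Pop}. Indeed, near any point of $\cS$, one discards a non-vanishing coordinate $p_{k_0}$. In the remaining coordinates, $h$, $\partial_jh$ and $\sqrt{p_jp_k}\,\partial^2_{jk}h$ are required to be $\gamma'$-H\"older continuous for the distance $\sum_j|\sqrt{p_j}-\sqrt{p'_j}|$, hence are $\alpha$-H\"older continuous for the Euclidean one. This gives (R2) locally, with $A_{jk}=0$ if $k_0\in\{j,k\}$, and a partition of unity gives it globally. By (R2), $\cK h$ extends continuously to $\cS$, so that \eqref{eq:master} holds on the closed simplex.

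\subsection{The game with $N$ players}
A configuration is a pair $\xi=(\bm x,\bm y)$, where $\bm x\in\ES^N$ lists the positions and $\bm y\in\mathbb Q_+^N$, with $\sum_my^m=N$, lists the weights. Configurations form a countable set $\X$. We consider the following functions of $\xi$:
\[
\pi_m=\frac{y^m}N,\qquad \mu_i=\sum_{m:\,x^m=i}\pi_m,\qquad q_i=\sum_{m:\,x^m=i}\pi_m^2,\qquad q=\sum_iq_i .
\]
The vector $\mu\in\cS$ is the weighted empirical measure. Note that
\begin{equation}\label{eq:q}
1/N\le q\le1,\qquad \pi_m\le\sqrt q,\qquad q_i\le\mu_i^2 .
\end{equation}

\subsubsection{Dynamics}
There are two kinds of jumps. First, player $m$ may move to position $j$. The new configuration is denoted by $\xi^{m,j}$, and we write $\Delta^m\psi[j]=\psi(\xi^{m,j})-\psi(\xi)$.

Second, the weights are resampled at rate $\varepsilon N$. Let $Z_1,\dots,Z_N$ be independent with law $\mu$, and let $\mu'=\frac1N\sum_ne_{Z_n}$. The new configuration $\xi'$ has the same positions as $\xi$, and weights $y^m\mu'_{x^m}/\mu_{x^m}$, with $0/0=1$. Its weighted empirical measure is $\mu'$. We write $\EE$ or $\EE^0$ for the expectation over the draws.

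For $l\in\EN$, we let $\EE^l$ be the expectation obtained by fixing $Z_1=x^l$ if $\mu_{x^l}>0$, and we let $\EE^l=\EE$ otherwise. Since $\xi'$ is a symmetric function of the draws,
\[
\EE^l[\psi(\xi')]=\EE\Bigl[\frac{\mu'_{x^l}}{\mu_{x^l}}\,\psi(\xi')\Bigr].
\]
Given non-negative rates $\beta=(\beta_{mj})$, which may depend on $(t,\xi)$, and given $l\in\{0,\dots,N\}$, we set
\[
\cL^l_\beta\psi(\xi)=\sum_{m,j}\beta_{mj}\,\Delta^m\psi[j]+\varepsilon N\,\EE^l\bigl[\psi(\xi')-\psi(\xi)\bigr].
\]
When the players use controls $a_{mj}\ge0$, the configuration is the Markov chain with generator $\cL^0_\beta$, where $\beta_{mj}=\varphi(\mu_j)+a_{mj}$.

\subsubsection{The normalized Nash system}
Player $l$ minimizes the expectation of
\[
\int_0^Ty^l\Bigl(\frac12\sum_{j\ne x^l}a_{lj}^2+f^{x^l}(\mu)\Bigr)dt+\bigl(y^lg^{x^l}(\mu)\bigr)\Big|_{t=T}
\]
along this chain. For a family $w=(w^l)_{l\in\EN}$ of functions on $[0,T]\times\X$, put $a_{mj}[w]=(-\Delta^mw^m[j])_+$ and
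\begin{align*}
\cN^l[w]={}&\partial_tw^l+\sum_{m,j}\varphi(\mu_j)\Delta^mw^l[j]+\sum_{m\ne l}\sum_ja_{mj}[w]\,\Delta^mw^l[j]-\frac12\sum_ja_{lj}[w]^2\\
&+f^{x^l}(\mu)+\varepsilon N\,\EE^l\bigl[w^l(t,\xi')-w^l(t,\xi)\bigr].
\end{align*}
The normalized Nash system \cite[Section 3.1]{BCCD22} is
\begin{equation}\label{eq:nash}
\cN^l[w]=0,\qquad w^l(T,\xi)=g^{x^l}(\mu),\qquad l\in\EN .
\end{equation}
It has a unique bounded solution (Proposition \ref{prop:w} below), which is denoted by $w^{N,l}$ in \cite{BCCD22} and by $w^l$ here. The controls $a_{mj}[w]$ form the Nash equilibrium considered there, and $y^lw^l$ is the equilibrium cost of player $l$. This interpretation plays no part in the proofs.

\subsection{The convergence theorems}
We compare $w^l$ with
\[
z^l(t,\xi)=U^{x^l}(t,\mu).
\]

\begin{thm}[Convergence of the value functions]\label{thm:value}
Let $\kappa\ge\max(\kappa_0,50)$ and $\chi=\gamma'/8$. Then, for all $N\ge1$, $l\in\EN$, $t\in[0,T]$ and $\xi\in\X$,
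\begin{equation}\label{eq:main}
|w^l-z^l|(t,\xi)\le Cq^{\chi}.
\end{equation}
In particular,
\begin{equation}\label{eq:old}
|w^l-z^l|(t,\xi)\le CN^{-\chi}\Bigl(\prod_{i\in\ES}\frac1{N^{-1/8}+\mu_i}\Bigr)^{1/(2d)}\Bigl(\frac1N\sum_{m\in\EN}(y^m)^3\Bigr)^{1/2}.
\end{equation}
\end{thm}

\begin{rem}
Estimate \eqref{eq:old} is the conclusion of \cite[Theorem 2.4]{BCCD22}. As in that statement, the threshold for $\kappa$ depends only on $\varepsilon$, $T$, $\|f\|_\infty$ and $\|g\|_\infty$, and $\chi$ depends only on $\gamma$. Our constant $C$ involves the norm of $U$. So does the constant obtained in \cite{BCCD22}, through Proposition 4.6 therein, although this dependence is not displayed in the statement of their theorem.
\end{rem}

\begin{thm}[Convergence of the weighted empirical measure]\label{thm:measure}
Let $\kappa\ge\max(\kappa_0,50)$. Let $(\xi^N_t)_{0\le t\le T}$ be the chain driven by the controls $a_{mj}[w]$, started from a deterministic configuration such that
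\[
q(\xi^N_0)\to0,\qquad \mu(\xi^N_0)\to p^0,\qquad p^0_{\min}>0 .
\]
Then $\mu^N_t=\mu(\xi^N_t)$ converges in law, in $\mathcal D([0,T];\R^d)$ with the $J_1$ topology, to the solution of \eqref{eq:sde} started from $p^0$.
\end{thm}

Theorem 2.6 of \cite{BCCD22} is the case of equal initial weights, for which $q(\xi^N_0)=1/N$.

\section{A maximum principle and bounded feedbacks}\label{sec:max}

\begin{lem}\label{lem:max}
Let $I$ be countable, and let $\omega:[t_0,T]\times I\to\R$ be bounded and continuously differentiable in time, with $\omega(T,\cdot)\le0$. Put $\bar\omega(t)=\sup_I\omega(t,\cdot)_+$. Assume that, for some constant $\Lambda\ge0$, we have $-\partial_t\omega\le\Lambda\bar\omega$ at every point where $\omega>0$. Then $\omega\le0$.
\end{lem}

\begin{proof}
If $\omega(t,\iota)>0$, integrate from $t$ to the next zero of $\omega(\cdot,\iota)$. This gives $\bar\omega(t)\le\Lambda\int_t^T\bar\omega(s)\,ds$, and Gronwall's lemma applies.
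\end{proof}

The size of $\Lambda$ is irrelevant, so it may depend on $N$. The lemma is used together with the following observation: if $0\le\beta_{mj}\le L$ and $\psi(\xi)>0$, then
\begin{equation}\label{eq:pos}
\cL^l_\beta\psi(\xi)\le N(dL+1)\sup_{\X}\psi_+ .
\end{equation}

\begin{prop}\label{prop:w}
System \eqref{eq:nash} has a unique bounded solution, and $|w^l|\le\|g\|_\infty+T\|f\|_\infty$.
\end{prop}

\begin{proof}
The system is an ordinary differential equation in the Banach space of bounded functions on $\EN\times\X$, and its vector field is Lipschitz on bounded sets. It is thus enough to prove the bound on any interval $[t_0,T]$ on which a bounded solution exists. Since $-a_{lj}[w]^2=a_{lj}[w]\Delta^lw^l[j]$, we have $\partial_tw^l+\cL^l_\beta w^l+f^{x^l}(\mu)=0$ for some bounded non-negative rates $\beta$. By \eqref{eq:pos}, Lemma \ref{lem:max} applies to $\pm w^l-\|g\|_\infty-(T-t)\|f\|_\infty$.
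\end{proof}

We now set
\[
M=\kappa+2\max\bigl(\|g\|_\infty+T\|f\|_\infty,\ \|U\|_\infty\bigr),\qquad c=\frac1{dM},
\]
and we call the rates $\beta$ \emph{admissible} if $\varphi(\mu_j)\le\beta_{mj}\le M$ for all $m,j$. The rates $\varphi(\mu_j)+a_{mj}[w]$ and $\varphi(\mu_j)+a_{mj}[z]$ are admissible.

\section{Two auxiliary estimates}\label{sec:aux}

\subsection{A Lyapunov function for the weights}\label{subsec:B}
Let $\rho$ be a parameter with
\begin{equation}\label{eq:rho}
N^{-1/2}\le\rho\le1/10 .
\end{equation}
Define the following functions on $\X$:
\[
v_i=\mu_i+\rho,\qquad Q_i=q_i+\rho^2,\qquad R_i=dQ_i+\sum_jQ_j,
\]
\[
B=\sum_iR_i\,v_i^{-1/2},\qquad \Gamma=\sum_iR_i\,v_i^{-3/2}.
\]
The motivation is as follows. Resampling increases $Q_j$ at a relative rate of order $1/v_j$, while the inward drift decreases $v_i^{-1/2}$ at a relative rate of order $\kappa/v_i$. The term $dQ_i$ in $R_i$ keeps the required size of $\kappa$ independent of $d$.

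Since $R_i\ge q+4\rho^2$ and $\rho\le v_i\le2$, we have
\begin{equation}\label{eq:Bbounds}
q\le B\le C(q+\rho^2)\rho^{-1/2},\qquad \Gamma\ge\rho\,\one_{\{\mu_{\min}\le\rho\}} .
\end{equation}

\begin{prop}\label{prop:lyap}
Let $\kappa\ge50$. There is a constant $C_0$, depending only on $d$, $\delta$ and $M$, such that the following holds. For $\rho$ as in \eqref{eq:rho}, $l\in\{0,\dots,N\}$, admissible rates $\beta$, and $\xi$ with $q\le c\rho$,
\begin{align}
\cL^l_\beta B(\xi)&\le C_0B(\xi)-\Gamma(\xi),\label{eq:lyap1}\\
\sum_{m,j}\pi_m\,B(\xi^{m,j})&\le C_0B(\xi).\label{eq:lyap2}
\end{align}
\end{prop}

The proof is given in Section \ref{sec:lyap}.

\subsection{The master equation almost solves the normalized Nash system}

\begin{prop}\label{prop:cons}
At every $(t,\xi)\in[0,T]\times\X$, we have
\begin{equation}\label{eq:grad}
\bigl|\Delta^mz^l[j]\bigr|\le C\pi_m\quad(m\ne l),\qquad
\bigl|a_{mj}[z]-(U^{x^m}-U^j)_+(t,\mu)\bigr|\le C\pi_m,
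\end{equation}
and
\begin{equation}\label{eq:cons}
\bigl|\cN^l[z]\bigr|\le Cq^{\alpha/2}+C\min\bigl\{1,(N\mu_{\min})^{-\alpha/2}\bigr\}.
\end{equation}
\end{prop}

The minimum is understood as $1$ when $\mu_{\min}=0$. The proof is given in Section \ref{sec:cons}.

\section{Proofs of the two theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:value}}
Put $u^l=w^l-z^l$, so that $|u^l|\le M$ and $u^l(T,\cdot)=0$. Fix $\rho$ as in \eqref{eq:rho}. No constant below depends on $\rho$.

\step{First Step: a linear system for the error.}
The function $s\mapsto-\frac12(-s)_+^2$ has derivative $(-s)_+$. By the mean value theorem,
\[
-\tfrac12a_{lj}[w]^2+\tfrac12a_{lj}[z]^2=\theta_j\,\Delta^lu^l[j]
\]
for some $\theta_j$ between $a_{lj}[w]$ and $a_{lj}[z]$. Let $\beta_{lj}=\varphi(\mu_j)+\theta_j$, and let $\beta_{mj}=\varphi(\mu_j)+a_{mj}[w]$ for $m\ne l$. These rates depend on $(l,t,\xi)$ and are admissible. Subtracting $\cN^l[z]$ from $\cN^l[w]=0$, we obtain
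\[
\partial_tu^l+\cL^l_\beta u^l=-\cN^l[z]-\sum_{m\ne l}\sum_j\bigl(a_{mj}[w]-a_{mj}[z]\bigr)\Delta^mz^l[j].
\]
We have $|a_{mj}[w]-a_{mj}[z]|\le|u^m(t,\xi^{m,j})|+|u^m(t,\xi)|$, and $\xi=\xi^{m,x^m}$. Also, if $\mu_{\min}>\rho$, then $N\mu_{\min}\ge1/\rho$. Hence Proposition \ref{prop:cons} and \eqref{eq:Bbounds} provide a constant $C_1$ such that, on $\{q\le c\rho\}$,
\begin{equation}\label{eq:lin}
\bigl|\partial_tu^l+\cL^l_\beta u^l\bigr|\le C_1\sum_{m,j}\pi_m\bigl|u^m(t,\xi^{m,j})\bigr|+C_1\Bigl(\rho^{\alpha/2}+\frac\Gamma\rho\Bigr).
\end{equation}

\step{Second Step: the barrier.}
Let $K=\max(C_1,M/c)$ and $\lambda=C_0+C_1(C_0+d)+1$, and define the bounded function
\[
\Psi(t,\xi)=Ke^{\lambda(T-t)}\Bigl(\rho^{\alpha/2}+\frac{B(\xi)}\rho\Bigr).
\]
On $\{q>c\rho\}$, the bound $B\ge q$ gives $\Psi\ge M\ge|u^l|$. On $\{q\le c\rho\}$, Proposition \ref{prop:lyap} gives
\[
\cL^l_\beta\Psi\le C_0\Psi-C_1\frac\Gamma\rho,\qquad \sum_{m,j}\pi_m\Psi(t,\xi^{m,j})\le(C_0+d)\Psi .
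\]
Since $C_1\rho^{\alpha/2}\le\Psi$ and $\partial_t\Psi=-\lambda\Psi$, it follows that, on $\{q\le c\rho\}$,
\begin{equation}\label{eq:super}
\partial_t\Psi+\cL^l_\beta\Psi+C_1\sum_{m,j}\pi_m\Psi(t,\xi^{m,j})+C_1\Bigl(\rho^{\alpha/2}+\frac\Gamma\rho\Bigr)\le0 .
\end{equation}

Consider $\omega=\sigma u^l-\Psi$ as a function of $t$ and of $(\sigma,l,\xi)\in\{\pm1\}\times\EN\times\X$. It is non-positive at time $T$, and $|u^m|\le\Psi+\bar\omega$ everywhere. At a point where $\omega>0$, we necessarily have $q\le c\rho$. There, \eqref{eq:lin}, \eqref{eq:super} and \eqref{eq:pos} yield
\[
-\partial_t\omega\le\cL^l_\beta\omega+C_1d\,\bar\omega\le\bigl(N(dM+1)+C_1d\bigr)\bar\omega .
\]
By Lemma \ref{lem:max}, $|u^l|\le\Psi$ on $[0,T]\times\X$.

\step{Conclusion.}
Fix $\xi$. If $q>1/100$, then \eqref{eq:main} follows from $|u^l|\le M$. Otherwise, $\rho=\sqrt{q(\xi)}$ satisfies \eqref{eq:rho}, and \eqref{eq:Bbounds} gives
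\[
|u^l(t,\xi)|\le C\bigl(\rho^{\alpha/2}+\rho^{1/2}\bigr)\le Cq^{\alpha/4}=Cq^\chi .
\]
This proves \eqref{eq:main}. Finally, let $Y=\frac1N\sum_m(y^m)^3$. By Jensen's inequality, $Y\ge1$ and $Nq\le Y^{2/3}$, so that $q^\chi\le N^{-\chi}Y^{1/2}$. The factor containing the product in \eqref{eq:old} is at least $2^{-1/2}$, and \eqref{eq:old} follows. \qed

\subsection{Proof of Theorem \ref{thm:measure}}
Let $\beta_{mj}=\varphi(\mu_j)+a_{mj}[w]$, so that $\xi^N$ has generator $\cL^0_\beta$.

\step{First Step: the weights stay small.}
For large $N$, the number $\rho=q(\xi^N_0)^{1/2}$ satisfies \eqref{eq:rho}. Let $\tau$ be the first time at which $q(\xi^N_t)>c\rho$. By \eqref{eq:Bbounds}, \eqref{eq:lyap1} and Dynkin's formula,
\[
c\rho\,\mathbb P(\tau\le T)\le\mathbb E\bigl[B(\xi^N_{\tau\wedge T})\bigr]\le e^{C_0T}B(\xi^N_0)\le C\rho^{3/2}.
\]
As $\rho\to0$, we conclude that $\sup_{t\le T}q(\xi^N_t)\to0$ in probability.

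\step{Second Step: the generator.}
By \eqref{eq:main} and \eqref{eq:grad},
\[
\beta_{mj}=\varphi(\mu_j)+(U^{x^m}-U^j)_+(t,\mu)+O(q^\chi).
\]
Let $F$ be smooth on $\R^d$. A move of player $m$ to $j$ changes $\mu$ by $\pi_m(e_j-e_{x^m})$. Resampling changes $\mu$ by the mean of the $N$ independent centered vectors $e_{Z_n}-\mu$, so that $\EE|\mu'-\mu|^3\le CN^{-3/2}$. Taylor's formula and \eqref{eq:q} therefore give a constant $C_F$, independent of $N$, such that
\begin{equation}\label{eq:gen}
\bigl|\cL^0_\beta(F\circ\mu)-\fD F(\mu)\cdot b(t,\mu)-\varepsilon\,\cK F(\mu)\bigr|\le C_F\,q^\chi .
\end{equation}
The same description of the jumps, together with the first step, shows that
\begin{equation}\label{eq:jumps}
\mathbb E\sum_{t\le T}|\mu^N_t-\mu^N_{t-}|^3\le C\,\mathbb E\int_0^T\bigl(q(\xi^N_t)+N^{-1/2}\bigr)dt\longrightarrow0 .
\end{equation}

\step{Conclusion.}
The processes $\mu^N$ take values in a compact set. By \eqref{eq:gen}, for each smooth $F$, the process $F(\mu^N_t)$ is the sum of a martingale and of the time integral of a process bounded uniformly in $N$. These two properties imply tightness in the $J_1$ topology \cite[Chapter 3, Theorems 9.1 and 9.4]{EK}. By \eqref{eq:jumps}, any limit has continuous paths. By \eqref{eq:gen} and the first step, it solves the martingale problem for $F\mapsto\fD F\cdot b+\varepsilon\cK F$ with initial value $p^0$. It is thus a weak solution of \eqref{eq:sde} \cite[Chapter 5, Theorem 3.3]{EK}.

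It remains to check uniqueness. Since $\varphi(r)\ge\kappa(1-r/\delta)$, we have $b_i(t,p)\ge\kappa-Cp_i$. As $\kappa\ge\varepsilon/2$, It\^o's formula shows that the non-negative process $-\sum_i\log P^i_t$ has drift at most $C$ as long as $P$ is in the interior of $\cS$. By optional stopping, $P$ does not reach the boundary. The coefficients of \eqref{eq:sde} are locally Lipschitz in the interior. Pathwise uniqueness follows, and with it uniqueness in law, by the Yamada--Watanabe theorem. \qed

\section{Proof of the estimate on the weights}\label{sec:lyap}

We prove Proposition \ref{prop:lyap}. Functions written without an argument are evaluated at $\xi$. By \eqref{eq:rho}, we have $N\ge100$ and $Nv_i\ge N\rho\ge10$.

\step{First Step: moves of one player.}
Let player $m$ move to $j\ne x^m$. Then $v_i$ changes by
\[
s_i=s_i^{m,j}=\pi_m\bigl(\one_{\{i=j\}}-\one_{\{i=x^m\}}\bigr),
\]
and $v_i+s_i\ge\rho$. The number $R_j$ increases by $d\pi_m^2$, and no other $R_i$ increases. In particular, $R_i(\xi^{m,j})\le(d+1)R_i$ and $v_i\le(1+\pi_m/\rho)(v_i+s_i)$, whence
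\[
B(\xi^{m,j})\le(d+1)(1+\pi_m/\rho)B .
\]
This also holds for $j=x^m$. Multiplying by $\pi_m$, summing, and using $q\le\rho$, we get \eqref{eq:lyap2}.

For \eqref{eq:lyap1}, note that, when $v>0$ and $v+s\ge\rho$,
\[
\sqrt{\frac v{v+s}}\le\frac12\Bigl(1+\frac v{v+s}\Bigr)=1-\frac s{2v}+\frac{s^2}{2v(v+s)}\le1+\frac1{2v}\Bigl(\frac{s^2}\rho-s\Bigr).
\]
Since $s_j\ge0$ and $s_i^2\le\pi_m^2$, we deduce that
\begin{equation}\label{eq:onemove}
\Delta^mB[j]\le\frac12\sum_iR_i\,v_i^{-3/2}\Bigl(\frac{\pi_m^2}\rho-s_i^{m,j}\Bigr)+d\pi_m^2\,v_j^{-1/2}.
\end{equation}
We multiply by $\beta_{mj}$ and sum over $m$ and $j\ne x^m$. Admissibility and the bound $\varphi(r)\ge\kappa(1-r/\delta)$ give
\[
\sum\beta_{mj}\,s_i^{m,j}\ge\varphi(\mu_i)(1-\mu_i)-(d-1)M\mu_i\ge\kappa-(\kappa/\delta+dM)v_i .
\]
Moreover, $\sum\beta_{mj}\pi_m^2\le dMq\le\rho$. The last term in \eqref{eq:onemove} contributes at most $dMq\sum_jv_j^{-1/2}\le dMB$. Altogether,
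\begin{equation}\label{eq:idio}
\sum_{m,j}\beta_{mj}\,\Delta^mB[j]\le\frac{1-\kappa}2\,\Gamma+\Bigl(\frac\kappa\delta+2dM\Bigr)B .
\end{equation}

\step{Second Step: resampling.}
Primes denote values at $\xi'$. Under $\EE^l$, the draws are independent, and $Z_2,\dots,Z_N$ have law $\mu$. We have
\begin{equation}\label{eq:Qprime}
Q_j'=\rho^2+\frac{q_j}{\mu_j^2}(\mu_j')^2=\rho^2+\frac{q_j}{N^2\mu_j^2}\sum_{n,n'=1}^N\one_{\{Z_n=Z_{n'}=j\}},
\end{equation}
with the convention that terms containing $q_j$ are absent when $\mu_j=0$.

For each pair $(n,n')$, choose $N-3$ indices outside $\{1,n,n'\}$, and let $S$ be the number of the corresponding draws that equal $i$. Then $S$ is binomial with parameters $(N-3,\mu_i)$, it is independent of $(Z_n,Z_{n'})$, and $v_i'\ge\rho+S/N$. Applying this to each term of \eqref{eq:Qprime}, we obtain
\begin{equation}\label{eq:decouple}
\EE^l\bigl[Q_j'\,(v_i')^{-1/2}\bigr]\le\EE^l[Q_j']\;\EE\bigl[(\rho+S/N)^{-1/2}\bigr].
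\end{equation}

Let us bound the two factors. Using $s\le e^{-(1-s)}$, we have
\[
\EE\Bigl[\frac1{N\rho+S}\Bigr]=\int_0^1s^{N\rho-1}\bigl(1-\mu_i(1-s)\bigr)^{N-3}ds
\le\int_0^1e^{-(Nv_i-4)(1-s)}ds\le\frac1{Nv_i-4}.
\]
By Jensen's inequality, and since $(1-x)^{-1/2}\le1+x$ on $[0,1/2]$,
\begin{equation}\label{eq:factor1}
\EE\bigl[(\rho+S/N)^{-1/2}\bigr]\le v_i^{-1/2}\Bigl(1+\frac4{Nv_i}\Bigr).
\end{equation}
Next, $N\mu_j'$ is at most $1$ plus a binomial variable with parameters $(N-1,\mu_j)$. Hence $\EE^l[(N\mu_j')^2]\le1+3N\mu_j+N^2\mu_j^2$, and
\[
N\bigl(\EE^l[Q_j']-Q_j\bigr)\le\frac{3q_j}{\mu_j}+\frac{q_j}{N\mu_j^2}.
\]
As $q_j\le\mu_j^2$, we have $3v_jq_j/\mu_j\le3q_j+3\rho\sqrt{q_j}\le4Q_j$ and $q_j/(N\mu_j^2)\le\rho^2\le2Q_j/v_j$. Therefore
\begin{equation}\label{eq:factor2}
\EE^l[Q_j']\le Q_j\Bigl(1+\frac6{Nv_j}\Bigr).
\end{equation}

\step{Conclusion.}
Since $4/(Nv_i)\le1/2$, inequalities \eqref{eq:decouple}--\eqref{eq:factor2} give
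\[
\EE^l\bigl[Q_j'\,(v_i')^{-1/2}\bigr]\le Q_j\,v_i^{-1/2}\Bigl(1+\frac4{Nv_i}+\frac9{Nv_j}\Bigr).
\]
Recall that $B=\sum_{i,j}(1+d\one_{\{i=j\}})Q_jv_i^{-1/2}$. Using $v_i^{-1/2}v_j^{-1}\le v_i^{-3/2}+v_j^{-3/2}$, we get
\[
N\,\EE^l[B'-B]\le4\Gamma+9\sum_{i,j}Q_j\bigl(v_i^{-3/2}+v_j^{-3/2}\bigr)+9d\sum_jQ_j\,v_j^{-3/2}\le22\,\Gamma .
\]
We multiply by $\varepsilon$ and add \eqref{eq:idio}. For $\kappa\ge50$, the resulting coefficient of $\Gamma$ is $22\varepsilon+(1-\kappa)/2\le-1$. This proves \eqref{eq:lyap1}. \qed

\section{Proof of the estimate linking the master equation to the Nash system}\label{sec:cons}

We prove Proposition \ref{prop:cons}. Fix $t$, $\xi$ and $l$, and write $i=x^l$ and $h=U^i(t,\cdot)$. Then $z^l(t,\xi')=h(\mu')$.

\subsection{The common noise}

\begin{lem}\label{lem:vor}
For every $\mu\in\cS$,
\[
\bigl|N\,\EE[h(\mu')-h(\mu)]-\cK h(\mu)\bigr|\le C\min\bigl\{1,(N\mu_{\min})^{-\alpha/2}\bigr\}.
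\]
\end{lem}

\begin{proof}
Both sides are continuous in $\mu$, so we may assume that $\mu_{\min}>0$. Put
\[
\zeta=\mu'-\mu,\qquad \hat\zeta_j=\frac{\zeta_j}{\sqrt{\mu_j}},\qquad \vartheta=\max_j\frac{|\zeta_j|}{\mu_j}\le\frac{|\hat\zeta|}{\sqrt{\mu_{\min}}},\qquad p^s=\mu+s\zeta .
\]
We have $\EE[\zeta]=0$ and $\frac N2\EE\bigl[\fD^2h(\mu)[\zeta,\zeta]\bigr]=\cK h(\mu)$. By Taylor's formula and (R2), the quantity to be bounded is thus $N|\EE[\mathcal R]|$, where
\[
\mathcal R=\sum_{j,k}\hat\zeta_j\hat\zeta_k\int_0^1(1-s)\biggl(A_{jk}(p^s)\sqrt{\frac{\mu_j\mu_k}{p^s_jp^s_k}}-A_{jk}(\mu)\biggr)ds .
\]
Since $p^s_j\ge(1-s)\mu_j$, the integrand is bounded by $C$. This also justifies the formula when $\mu'$ lies on the boundary. If $\vartheta\le1/2$, then $|p^s-\mu|\le\vartheta$ and $|p^s_j/\mu_j-1|\le\vartheta$, so that the integrand is bounded by $C\vartheta^\alpha$. In all cases,
\[
|\mathcal R|\le C|\hat\zeta|^2\min(1,\vartheta^\alpha).
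\]
As $\EE|\hat\zeta|^2\le d/N$, we get $N\,\EE|\mathcal R|\le C$. Suppose now that $N\mu_{\min}\ge1$. The fourth central moment of the binomial variable $N\mu_j'$ is at most $N\mu_j+3N^2\mu_j^2\le4N^2\mu_j^2$. Hence $\EE|\hat\zeta|^4\le CN^{-2}$, and
\[
N\,\EE|\mathcal R|\le CN\mu_{\min}^{-\alpha/2}\,\EE|\hat\zeta|^{2+\alpha}\le C(N\mu_{\min})^{-\alpha/2}.\qedhere
\]
\end{proof}

We now pass from $\EE$ to $\EE^l$. If $\mu_i>0$, this amounts to replacing $Z_1$ by $i$. By (R1) and the bound $\EE|\mu'-\mu|^2\le1/N$,
\begin{align*}
N\bigl(\EE^l[h(\mu')]-\EE[h(\mu')]\bigr)
&=N\,\EE\Bigl[h\Bigl(\mu'+\frac{e_i-e_{Z_1}}N\Bigr)-h(\mu')\Bigr]\\
&=\EE\bigl[\fD h(\mu)\cdot(e_i-e_{Z_1})\bigr]+O(N^{-\alpha/2})\\
&=\fD h(\mu)\cdot(e_i-\mu)+O(N^{-\alpha/2}).
\end{align*}
If $\mu_i=0$, then $\EE^l=\EE$, $\mu_{\min}=0$ and $\fD h(\mu)\cdot(e_i-\mu)=O(1)$. In both cases, Lemma \ref{lem:vor} gives
\begin{equation}\label{eq:common}
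N\,\EE^l[h(\mu')-h(\mu)]=\fD h(\mu)\cdot(e_i-\mu)+\cK h(\mu)+O\bigl(\min\{1,(N\mu_{\min})^{-\alpha/2}\}\bigr).
\end{equation}

\subsection{The remaining terms}
The weighted empirical measure of $\xi^{m,j}$ is $\mu+\pi_m(e_j-e_{x^m})$. By (R1),
\begin{align*}
\Delta^mz^l[j]&=\pi_m\,\fD h(\mu)\cdot(e_j-e_{x^m})+O(\pi_m^{1+\alpha})\qquad(m\ne l),\\
\Delta^mz^m[j]&=(U^j-U^{x^m})(t,\mu)+O(\pi_m).
\end{align*}
This proves \eqref{eq:grad}. Using $\sum_m\pi_m=1$ and $\pi_m\le\sqrt q$, we also obtain
\begin{align*}
\sum_{m\ne l}\sum_j\bigl(\varphi(\mu_j)+a_{mj}[z]\bigr)\Delta^mz^l[j]&=\fD h(\mu)\cdot b(t,\mu)+O(q^{\alpha/2}),\\
\sum_j\Bigl(\varphi(\mu_j)\Delta^lz^l[j]-\frac12a_{lj}[z]^2\Bigr)&=\sum_j\Bigl(\varphi(\mu_j)(U^j-U^i)-\frac12(U^i-U^j)_+^2\Bigr)+O(q^{1/2}),
\end{align*}
where $U$ is evaluated at $(t,\mu)$. Insert these two expansions and \eqref{eq:common} into $\cN^l[z]$. The main terms add up to the left-hand side of the master equation \eqref{eq:master} at $(t,\mu)$, which vanishes. The error terms give \eqref{eq:cons}. \qed

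\section{Further questions}\label{sec:future}

We have not tried to optimize the exponent $\chi=\gamma'/8$ or the constant $50$. It would be interesting to know the true rate of convergence for smooth costs, since the present rate is too slow for a study of fluctuations in the manner of \cite{BC,CP}. We have also left aside conditional propagation of chaos, which is among the questions raised at the end of \cite{BCCD22}.

\end{document}
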